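# Steady dislocations and their radiation drag in a Frenkel-Kontorova model with Newtonian dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-dimensional Frenkel-Kontorova crystal with a weak slip plane, governed by Newton's law without friction. For every smooth non-degenerate periodic potential and every non-resonant subsonic speed, we construct a steadily moving dislocation when the slip plane is weak enough. It converges to the Peierls-Nabarro dislocation. For the sinusoidal potential we find the exact asymptotics of the stress that balances the emitted sound. This stress is positive, exponentially small, and carries a speed-dependent power correction. For potentials with wide harmonic wells we also construct supersonic dislocations, which the Peierls-Nabarro model does not have.

**MSC:** 37K60; 35C07; 74E15

## 1 Introduction

A dislocation gliding through a crystal emits sound. It therefore feels a drag, although the atoms obey conservative equations. Fino, Ibrahim and Monneau [FIM] modelled this mechanism by a friction term, and proved that the resulting overdamped Frenkel-Kontorova model converges to the Peierls-Nabarro model. They note that the natural dynamics is Newton's law. Here we keep their crystal and restore Newton's law. Our goal is to prove that dislocations can move steadily, and to compute the relation between stress and speed.

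### 1.1 Peierls-Nabarro model

We assume that the potential satisfies

$$W\in C^\infty(\mathbb R)\ \text{is }2\pi\text{-periodic},\qquad W(0)=0,\qquad W>0\ \text{on }(0,2\pi),\qquad W''(0)=1. \tag{1.1}$$

The speed of sound is $1$. For a speed $v\in(0,1)$ we set $\gamma=\sqrt{1-v^2}$. In the continuum, the profile of a screw dislocation moving at speed $v$ under a stress $\sigma$ solves (see [E])

$$\gamma|D|U+\varepsilon W'(U)=\varepsilon\sigma,\qquad D=-i\,d/dx .$$

Cabré and Solà-Morales [CS, Theorems 1.2 and 1.6] proved that there is a function $U_*$, unique up to translation, such that

$$|D|U_*+W'(U_*)=0,\qquad U_*(-\infty)=0,\qquad U_*(+\infty)=2\pi,\qquad 0<U_*'\le \frac{C}{1+x^2}. \tag{1.2}$$

We normalize it by $U_*(0)=\pi$. Thus $U_*(\varepsilon x/\gamma)$ moves at any subsonic speed with $\sigma=0$, and the continuum model has no drag.

For $v\ge1$ the equation becomes $\sqrt{v^2-1}\,U'=\varepsilon(\sigma-W'(U))$. No solution of this equation joins two successive stable equilibria.

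### 1.2 Frenkel-Kontorova model

For $(l,j)\in\mathbb Z\times\mathbb N$ we consider

$$\left\{\begin{aligned}
\ddot u_{l,j}&=u_{l+1,j}+u_{l-1,j}+u_{l,j+1}+u_{l,j-1}-4u_{l,j}, && j\ge1,\\
\ddot u_{l,0}&=u_{l+1,0}+u_{l-1,0}+u_{l,1}-3u_{l,0}+\varepsilon\big(\sigma-W'(u_{l,0})\big).
\end{aligned}\right. \tag{1.3}$$

A *steady dislocation* is a solution $u_{l,j}(t)=U_j(l+vt)$ that emits only outgoing waves. Its profile $U=U_0$ goes from $s$ to $s+2\pi$, where $W'(s)=\sigma$ and $W''(s)>0$. See Definition 3.1.

When $W'$ is piecewise linear, such waves can be computed by Fourier transform. This was done by Atkinson and Cabrera [AC] for a chain, and by Celli and Flytzanis [CF] and Ishioka [I] for a two-dimensional lattice; see also [FCC, KT, RV]. Existence theorems for conservative chains with piecewise quadratic potentials, or perturbations of them, are given in [KZ, BSZ]. For the sinusoidal chain there are numerical studies such as [VCKX]. Overdamped travelling waves rest on the comparison principle (see [AM]), which (1.3) lacks.

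We know of no earlier existence theorem for a moving dislocation in a conservative two-dimensional lattice with a smooth potential.

### 1.3 Main results

For $v\in(0,1)$, let $k_v\in(0,2\pi)$ be the first positive root of $2\sin(k/2)=vk$, and set

$$\Lambda=\frac{\gamma k_v}{\varepsilon}.$$

We call $v$ *resonant* if $4\sin^2(k/2)-v^2k^2$ has a multiple positive zero. The resonant speeds form a sequence decreasing to $0$, and the largest is $0.217\ldots$

We fix a compact set $\mathcal V\subset(0,1]$ that contains $[\frac14,1]$ and no resonant speed. The limit $\Lambda\to\infty$ covers both $\varepsilon\to0$ at a fixed speed and the nearly sonic regime $\varepsilon\ll1-v\ll1$.

**Theorem 1.1 (Existence, uniqueness and convergence).** *Assume (1.1). There are $\Lambda_0,r_0>0$ such that, for $v\in\mathcal V\setminus\{1\}$ and $\Lambda\ge\Lambda_0$, there is a steady dislocation $(U,\sigma)$ of speed $v$, unique up to translation, with*

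$$|s|+\big\|U(\gamma\,\cdot/\varepsilon)-s-U_*\big\|_{H^1(\mathbb R)}\le r_0. \tag{1.4}$$

*Its stress $\sigma=\sigma(v,\varepsilon)$ is continuous and nonnegative. As $\Lambda\to\infty$, uniformly in $v$, the left side of (1.4) tends to $0$ for a suitable translate, and $\sigma=O(\Lambda^{-\ell})$ for every $\ell$.*

The next theorem is our main result.

**Theorem 1.2 (Kinetic relation).** *Let $W(u)=1-\cos u$. There is a continuous function $\Theta:\mathcal V\to(0,\infty)$ such that, as $\Lambda\to\infty$, uniformly for $v\in\mathcal V\setminus\{1\}$,*

$$\sigma(v,\varepsilon)=\big(\Theta(v)+o(1)\big)\,\Lambda^{\frac12-\gamma k_v}\,e^{-2\Lambda}. \tag{1.5}$$

The function $\Theta$ is given by (6.7), in terms of a Volterra equation that does not involve $\varepsilon$. Since $\Theta>0$, none of these wide dislocations moves without loss.

**Corollary 1.3 (Speed under a given stress).** *Let $W(u)=1-\cos u$. There are $\sigma_0,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, every stress $\sigma\in[e^{-9/\varepsilon},\sigma_0]$ drives a steady dislocation with a speed $v\in[\frac14,1)$. If $\sigma\to0$ and $\varepsilon\log(1/\sigma)\to0$, these speeds satisfy*

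$$1-v\sim\frac{\varepsilon\log(1/\sigma)}{8\sqrt3}.$$

On this branch, radiation therefore does not produce the linear mobility of an overdamped model. Any stress of the order of a positive power of $\varepsilon$ gives an almost sonic speed. Moreover, $e^{-9/\varepsilon}$ is exponentially smaller than $e^{-2\pi/\varepsilon}$, the classical estimate of the stress needed to start a dislocation from rest [N, JD].

Finally, the speed of sound need not be an upper limit on the lattice.

**Theorem 1.4 (Supersonic dislocations).** *There is $\eta>0$ with the following property. Assume (1.1), $|W'|\le2\pi$, and $W(u)=u^2/2$ for $|u|\le\pi-\eta$. If $0<\varepsilon\le\eta$ and $|v^2-1|\le\eta\varepsilon$, there is a steady dislocation of speed $v$ with $|\sigma-\frac\pi2|\le\frac1{10}$.*

Here the stress is about half of $\pi-\eta$, which is a lower bound for the theoretical strength $\max W'$. Supersonic dislocations have been seen in simulations [GG] and in gradient versions of the continuum model [R].

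The proof of Theorem 1.2 follows the philosophy of exponentially small splitting of separatrices [HM, G], in which the prefactor comes from an inner equation near a complex singularity. For travelling lattice kinks, such prefactors were computed numerically in [OPB]. The use of positivity to show that they do not vanish goes back to work on area-preserving maps such as [S]. Our equation is nonlocal, so we work entirely in Fourier variables. The proof of Theorem 1.4 smooths a piecewise linear solution, in the spirit of [HMSZ].

**Remark 1.5.** We do not prove that these waves are stable. We also leave open the resonant speeds and, for the sinusoidal potential, the range $\Lambda<\Lambda_0$.

### 1.4 Organization of the paper

Section 2 gives the physical background. Section 3 defines steady dislocations and reduces (1.3) to one nonlocal equation. Theorem 1.1 is proved in Section 4. Section 5 establishes weighted bounds, which are used in Section 6 to prove Theorem 1.2 and Corollary 1.3. Theorem 1.4 is proved in Section 7. The Appendix contains two auxiliary proofs.

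## 2 Physical motivation

### 2.1 The crystal

In [FIM, Section 2], two harmonic half-crystals are joined by weak periodic bonds of strength $\varepsilon$. The displacement is antisymmetric across the slip plane, and a uniform shear is applied. Consider a straight screw dislocation and give each atom unit mass. After the uniform shear is subtracted and the constants are rescaled, Newton's law becomes (1.3). The value $u_{l,0}$ is the slip, measured as an angle.

### 2.2 Radiation of sound

A lattice wave $e^{i(kl-\vartheta j+\omega t)}$ satisfies $\omega^2=4\sin^2(k/2)+4\sin^2(\vartheta/2)$. A source moving at speed $v$ excites the waves with $\omega=vk$. For $v<1$, this requires $|k|\ge k_v$.

The core has width $\gamma/\varepsilon$, so one expects an amplitude of order $e^{-\Lambda}$ at the wave number $k_v$. This suggests the factor $e^{-2\Lambda}$ in (1.5). It does not give the prefactor, or even $\sigma>0$, because the continuum approximation fails at the wave number $k_v$.

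## 3 Steady dislocations

We write $f(x)=\int\hat f(k)e^{ikx}dk$, so that $\widehat{fg}=\hat f*\hat g$. If $U'\in L^2$, we set $\hat U=\widehat{U'}/(ik)$ for $k\neq0$.

### 3.1 Reduction to the slip plane

Let $h(k)=4\sin^2(k/2)-v^2k^2$. For $k\ge0$ define

$$m(k)=\begin{cases}\frac h2+\sqrt{h+h^2/4}& \text{if } h\ge0,\\[2pt] \frac h2+i\sqrt{-h-h^2/4}&\text{if } -4<h<0,\\[2pt] \frac h2-\sqrt{h+h^2/4}&\text{if } h\le-4,\end{cases}$$

and put $m(-k)=\overline{m(k)}$. Then $\rho=1/(1+m)$ satisfies $\rho+1/\rho=2+h$ and $|\rho|\le1$.

When $-4<h<0$ and $k>0$, we have $\rho=e^{-i\vartheta}$ with $\vartheta\in(0,\pi)$. The corresponding wave carries energy away from the slip plane. This choice of root is the radiation condition.

In the middle case $|m|^2=-h=-2\operatorname{Re}m$. Inspecting the three cases gives, for $\varepsilon\le\frac12$,

$$\max\big(|h|^{1/2},\tfrac12|h|\big)\le|m|\le|h|^{1/2}+|h|,\qquad |m+\varepsilon|\ge\tfrac12(|m|+\varepsilon). \tag{3.1}$$

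**Definition 3.1 (Steady dislocation).** A steady dislocation of speed $v$ is a pair $(U,\sigma)$ with $U'\in H^1(\mathbb R)$, $U(-\infty)=s$, $U(+\infty)=s+2\pi$, $W'(s)=\sigma$, $W''(s)>0$ and

$$m(D)U+\varepsilon W'(U)=\varepsilon\sigma. \tag{3.2}$$

Here $m(D)U$ denotes the multiplier $m(k)/(ik)$ applied to $U'$.

**Proposition 3.2 (Lattice solution and energy balance).** *Let $(U,\sigma)$ be a steady dislocation, and set $U_j=U+\frac{\rho(D)^j-1}{iD}U'$. Then $u_{l,j}(t)=U_j(l+vt)$ is a classical solution of (1.3), each $U_j$ has the same limits as $U$, and*

$$\varepsilon\sigma=2\int_0^\infty k\,\operatorname{Im}m(k)\,|\hat U(k)|^2\,dk. \tag{3.3}$$

**Proof.** The multiplier $(\rho^j-1)/k$ is bounded, so $U_j-U\in H^1$. Also $U_j'=\rho(D)^jU'\in H^1$.

Insert $U_j$ in (1.3). Each residual lies in $L^2$. Its Fourier transform vanishes because of (3.2) and the identities $\rho+1/\rho=2+h$ and $h+1-\rho=m$. The equations then show that $U_j\in C^2$.

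To obtain (3.3), multiply (3.2) by $U'$ and use Plancherel's formula. $\square$

Identity (3.3) says that the work of the stress equals the radiated energy.

### 3.2 Rescaling

From here to the end of Section 6, the constants $c,C>0$ are uniform for $v\in\mathcal V$. We set

$$\alpha=\frac{\gamma k_v}{2}\in(0,\pi),\qquad \mu(\kappa)=\frac{m(k_v\kappa)}{2\alpha}.$$

**Lemma 3.3 (Properties of the symbol).** *The function $\mu$ is continuous in $(v,\kappa)$. It extends continuously to $v=1$, with $\alpha=0$ and $\mu=\kappa\sqrt{1-\kappa^2}$ on $[0,1]$. Moreover:*

*(i) $\mu>0$ on $(0,1)$. For $|\kappa|\le\frac12$ we have $\mu\ge c|\kappa|$ and $\mu=|\kappa|+\alpha\kappa^2+O(|\kappa|^3)$.*

*(ii) There is a set $Z_v$ of at most $C$ points such that, for $|\kappa|\ge\frac12$,*

$$|\mu|\ge c\kappa^2\min\big(1,\operatorname{dist}(\kappa,Z_v)\big)^{1/2},\qquad|\operatorname{Im}\mu|\le C\kappa^2 .$$

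*(iii) For $1<\kappa\le1+c$ we have $\mu=iq\sqrt{\kappa-1}\,\big(1+O(\sqrt{\kappa-1})\big)$. Here $q$ is positive and continuous in $v$, with*

$$q(v)^2=\frac{2(v^2k_v-\sin k_v)}{\gamma^2k_v},\qquad q(1)^2=2 .$$

The proof is in the Appendix. For large $\Lambda$, let $\delta$ be the small solution of

$$\frac1\delta+\alpha\log\delta=\Lambda,\qquad\text{so that}\qquad\frac1\delta=\Lambda+\alpha\log\Lambda+o(1). \tag{3.4}$$

We take $\delta k_vx$ as the new space variable, again written $x$, and call the dual variable $\xi$. Then (3.2) and (3.3) become

$$A(D)U+W'(U)=\sigma,\qquad A(\xi)=\Lambda\mu(\delta\xi),\qquad\sigma=2\int_{1/\delta}^\infty\xi\operatorname{Im}A\,|\hat U|^2d\xi. \tag{3.5}$$

By (3.1), $|1+A|\ge\frac12(1+|A|)$. We set

$$B(\xi)=\frac{1+|\xi|}{1+A(\xi)},\qquad d(\xi)=\delta(1+|\xi|).$$

*Low frequencies* are those with $\delta|\xi|\le\frac12$. For these, Lemma 3.3(i) and $\Lambda\delta=1+\alpha\delta\log\delta$ give $1+A\ge c(1+|\xi|)$ and

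$$\begin{gathered}A-|\xi|=\alpha\delta\big(\xi^2+|\xi|\log\delta\big)+O\big(|\xi|d^{7/4}\big),\\ \big|A-|\xi|\big|\le C|\xi|d^{7/8},\qquad|B-1|\le Cd^{7/8}.\end{gathered} \tag{3.6}$$

At the remaining *high frequencies* we put $n(\xi)=|\xi|^{-1}+|1+A|^{-1}$. At low frequencies we put $n=0$. At high frequencies,

$$\frac{|B|+1}{1+|\xi|}\le n\le C,\qquad\frac{\big|A-|\xi|\big|}{|\xi|\,|1+A|}\le Cn. \tag{3.7}$$

Lemma 3.3(ii) also gives

$$\|n\|_{L^2}\le C\delta^{1/4},\qquad\sup_{\xi'}\int n(\xi)e^{-t|\xi-\xi'|}d\xi\le C\Big(\frac\delta t\Big)^{1/2}\quad(\delta\le t\le1). \tag{3.8}$$

For the first bound, use $|1+A|^{-2}\le C|A|^{-3/2}$ and $\int_{|\kappa|\ge1/2}|\mu|^{-3/2}d\kappa\le C$. For the second, change to the variable $\kappa=\delta\xi$. Then $n\,d\xi\le C\big(1+\sum_{z\in Z_v}|\kappa-z|^{-1/2}\big)d\kappa$.

## 4 Existence and uniqueness: proof of Theorem 1.1

**Step 1: The linearized operator.** Set

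$$p=U_*',\qquad P=1-W''(U_*),\qquad L=|D|+1-P .$$

Differentiating (1.2) gives $Lp=0$. By bootstrap, $p$ and $P$ belong to every $H^\ell$.

The operator $L$ is self-adjoint on $L^2$, with domain $H^1$ and essential spectrum $[1,\infty)$. Its semigroup improves positivity and $p>0$, so its kernel is $\mathbb Rp$. Moreover $\int Pp=2\pi$ and $p(0)>0$.

Hence, for $\ell\ge1$ and real $F\in H^{\ell-1}$, the problem

$$Lw-sP=F,\qquad w(0)=0 \tag{4.1}$$

has a unique solution $(w,s)=\mathcal SF\in H^\ell\times\mathbb R$, and $\mathcal S$ is bounded.

**Step 2: A fixed point equation.** We look for $U=U_*+\phi$ with $\phi=s+w$ and $\sigma=W'(s)$. Define $R$ by

$$W'(U_*+\phi)-W'(s)=W'(U_*)+w-P\phi-R(w,s).$$

Then $R:H^\ell\times\mathbb R\to H^\ell$ is smooth, and it vanishes at $0$ together with its differential. Equation (3.5) reads

$$(1+A)w=-(A-|D|)U_*+P\phi+R. \tag{4.2}$$

Multiply by $B$. With the normalization $w(0)=0$, equation (4.2) is equivalent to

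$$(w,s)=\mathcal SF(w,s),\qquad F(w,s)=-B(A-|D|)U_*+(B-1)(P\phi)+BR. \tag{4.3}$$

**Step 3: Contraction.** We estimate the three terms of $F$ in $H^{\ell-1}$.

By (3.6) and (3.7), the transform of the first term is at most $C\delta^{7/8}(1+|\xi|)^2|\hat p|$. This term is therefore $O(\delta^{7/8})$.

The low-frequency part of the second term is at most $C\delta^{7/8}\|P\phi\|_{H^\ell}$. At high frequencies we use

$$\big\|(1+|\xi|)^\ell\widehat{Pw}\big\|_{L^\infty}\le C\|P\|_{H^\ell}\|w\|_{H^\ell}.$$

By (3.7) and (3.8), the contribution of $Pw$ is at most $C\delta^{1/4}\|w\|_{H^\ell}$. The contribution of $sP$ is at most $C\delta|s|\,\|P\|_{H^{\ell+1}}$.

For the third term, $B:H^\ell\to H^{\ell-1}$ is bounded uniformly.

Thus $\mathcal SF$ has Lipschitz constant $C(r+\delta^{1/4})$ on the ball of radius $r$. For $r$ and $\delta$ small it has a unique fixed point in this ball, and

$$\|w\|_{H^\ell}+|s|\le C_\ell\,\delta^{7/8}.$$

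By uniqueness, the fixed points obtained for different $\ell$ coincide when $\Lambda$ is large.

**Step 4: Conclusion.** Equation (4.2) gives $w\in H^2$, so we have a steady dislocation. Since $\Lambda\delta\to1$, the present variable differs from the one in (1.4) by a dilation that tends to the identity. This proves the convergence.

Conversely, consider a solution satisfying (1.4) with $r_0$ small. A translation of size $O(r_0)+o(1)$ gives it the normalization $w(0)=0$. It then lies in the ball of Step 3 with $\ell=1$, which proves uniqueness.

For fixed $(w,s)$, dominated convergence shows that $F(w,s)$ is continuous in $(v,\varepsilon)$. Hence so is the fixed point.

Finally, $0\le\operatorname{Im}A\le C\xi^2$ for $\xi\ge1/\delta$. So (3.5) gives $0\le\sigma\le C\delta^{2\ell-3}\|U'\|_{H^{\ell-1}}^2$ for $\ell\ge2$. $\square$

## 5 Construction of weighted bounds

In this section and the next, $W(u)=1-\cos u$. Then

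$$U_*=\pi+2\arctan x,\qquad P=p=\frac2{1+x^2},\qquad\hat p=\big|\widehat{\sin U_*}\big|=e^{-|\xi|},$$

and

$$R=(1-\cos\phi)\sin U_*+(\sin\phi-\phi)\,p+Ew,\qquad E=1-\int_0^1\cos(s+\lambda w)\,d\lambda. \tag{5.1}$$

For $0<t\le1$ we define

$$N_t(f)=\int e^{(1-t)|\xi|}|\hat f|\,d\xi,\qquad[F]_t=\int e^{(1-t)|\xi|}\Big(\frac1{1+|\xi|}+\frac1{t(1+|\xi|)^2}\Big)|\hat F|\,d\xi .$$

Constants are treated as Dirac masses at $\xi=0$. We have $N_t(fg)\le N_t(f)N_t(g)$ and $N_t(p)=N_t(\sin U_*)=2/t$.

### 5.1 The linear problem

**Lemma 5.1 (Weighted inverse).** *Let $F\in L^2$ be real and $(w,s)=\mathcal SF$. Then for $0<t\le1$,*

$$N_t(w)+\frac{|s|}t\le C[F]_t .$$

**Proof.** Let $z=\widehat{p(s+w)}=e^{-|\cdot|}*\hat w+se^{-|\xi|}$. It is bounded and Lipschitz. By (4.1), $\hat w=(\hat F+z)/(1+|\xi|)$. Hence

$$-z''+z-\frac{2z}{1+|\xi|}=\frac{2\hat F}{1+|\xi|}+2s\,\delta_0,$$

where $\delta_0$ is the Dirac mass.

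The homogeneous equation has the solution $\Gamma=(1+|\xi|)e^{-|\xi|}$. Write $z=\Gamma\omega$. The Wronskian $\Gamma^2\omega'$ vanishes at $\pm\infty$, and its derivative is $-2e^{-|\xi|}\hat F-2s\delta_0$. Therefore $s=-\int e^{-|\xi|}\hat F$, and for $\xi>0$,

$$\hat w=\frac{\hat F}{1+\xi}+e^{-\xi}\omega,\qquad\omega'(\xi)=\frac{2e^{2\xi}}{(1+\xi)^2}\int_\xi^\infty e^{-\xi'}\hat F(\xi')\,d\xi'. \tag{5.2}$$

Negative $\xi$ are obtained by conjugation. With $b=\min(\xi,\xi')$, it follows that

$$|\omega(\xi)-\omega(0)|\le C\int_0^\infty\frac{e^{2b-\xi'}}{(1+b)^2}|\hat F(\xi')|\,d\xi' .$$

Multiplying by $e^{-t\xi}$ and integrating gives

$$\int_0^\infty e^{-t\xi}|\omega-\omega(0)|\,d\xi\le\frac Ct\int_0^\infty\frac{e^{(1-t)\xi'}}{(1+\xi')^2}|\hat F(\xi')|\,d\xi' .$$

The condition $\int\hat w=0$ and the case $t=1$ now yield $|\omega(0)|+|s|\le C[F]_1$. Since $[F]_1\le Ct[F]_t$, the lemma follows. $\square$

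### 5.2 The first corrector

By (3.6), the leading part of $F$ is the function $F_1$ given by

$$\hat F_1=i\alpha\delta\,(\xi+\operatorname{sgn}\xi\,\log\delta)\,e^{-|\xi|}.$$

It is odd, so $s=\omega(0)=0$ in (5.2). For $\xi>0$ we find $\omega'=i\alpha\delta\,(\xi+\frac12+\log\delta)/(1+\xi)^2$. Thus $\mathcal SF_1=(w_1,0)$, where

$$\hat w_1=i\alpha\delta\operatorname{sgn}\xi\;e^{-|\xi|}\Big(\log d(\xi)+\frac{|\xi|}{2(1+|\xi|)}\Big). \tag{5.3}$$

Set $\tau=\delta/t$. For $\tau\le\frac12$,

$$N_t(w_1)\le C\tau\log(1/\tau)\le C\tau^{7/8}.$$

No factor $\log\delta$ is lost here, and this is the reason for the choice (3.4).

### 5.3 The nonlinear problem

**Proposition 5.2 (Bounds up to the singularity).** *For every sufficiently large constant $M$ and all sufficiently small $\delta$, the solution of Section 4 satisfies*

$$N_t(w-w_1)+\frac{|s|}t\le\Big(\frac\delta t\Big)^{3/2}\qquad\text{for all }t\in[M\delta,1]. \tag{5.4}$$

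**Proof.** Let $\mathcal K$ be the set of pairs satisfying (5.4) in the contraction ball of Section 4, with $\ell=1$. It contains $(w_1,0)$, and it is closed by Fatou's lemma. It suffices to prove that $\mathcal K$ is invariant under $\mathcal SF$. We shall show that, on $\mathcal K$,

$$[F(w,s)-F_1]_t\le C\tau^{7/4}\qquad(M\delta\le t\le1), \tag{5.5}$$

with $C$ independent of $M$. Lemma 5.1 then gives the invariance, because $\tau^{7/4}\le M^{-1/4}\tau^{3/2}$.

On $\mathcal K$ we have $N_t(\phi)\le C\tau^{7/8}$. Hence

$$N_t(p\phi)\le\frac Ct\tau^{7/8},\qquad N_t(R)\le\frac Ct\tau^{7/4},\qquad N_t(E)\le C\tau^{7/4}.$$

**Step 1: Low frequencies.** Let $0\le b\le1$, and suppose that $N_{t'}(G)\le\frac1{t'}(\delta/t')^{7/4-b}$ for all $t'\in[t,1]$. We claim that

$$[\,d(D)^bG\,]_t\le C\tau^{7/4}.$$

Where $1+|\xi|\ge1/t$, the algebraic weight in $[\cdot]_t$ times $d^b$ is at most $2t\tau^b$. There we use the hypothesis with $t'=t$.

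On a shell $2^j\le1+|\xi|<2^{j+1}$ with $2^j<1/t$, we use it with $t'=2^{-j}$. The shell contributes at most $Ct^{-1}2^{-j}(2^j\delta)^{7/4}$. Summing over $j$ proves the claim.

By (3.6), at low frequencies,

$$|\hat F-\hat F_1|\le C\Big(d^{7/4}e^{-|\xi|}+d^{7/8}|\widehat{p\phi}|+|\hat R|\Big).$$

The claim applies to these three terms with $b=0$, $b=\frac78$ and $b=0$.

**Step 2: High frequencies.** Here $t(1+|\xi|)\ge1$, so the algebraic weight is at most $2/(1+|\xi|)$. By (3.7), the contribution to (5.5) is at most

$$C\int e^{(1-t)|\xi|}\,n\,\Big(e^{-|\xi|}+|\widehat{p\phi}|+|\hat R|\Big)d\xi+C\delta\int_{\delta|\xi|\ge1/2}e^{-t|\xi|}d\xi .$$

The last integral comes from $F_1$ and is $O(e^{-1/(2\tau)})$. From (3.8) we obtain

$$\int ne^{-t|\xi|/2}d\xi\le Ce^{-1/(8\tau)},\qquad\int e^{(1-t)|\xi|}\,n\,\big(e^{-|\cdot|}*|\hat f|\big)\,d\xi\le C\tau^{1/2}N_t(f). \tag{5.6}$$

The first inequality controls the term $e^{-|\xi|}$. It also controls $pw_1$, since $|\widehat{pw_1}|\le N_{t/2}(w_1)\,e^{-(1-t/2)|\xi|}$.

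The second inequality bounds the contribution of $p(\phi-w_1)$ by $C\tau^2$. It bounds those of the first two terms in (5.1) by $C\tau^{9/4}$.

For the remaining term $Ew$, we use $n\le C$ and $N_t(Ew)\le C\tau^{7/4}$. This proves (5.5). $\square$

## 6 Proof of Theorem 1.2

The constant $\Theta$ is defined through the problem

$$\left\{\begin{aligned}
&\kappa\,y(\kappa)=\int_0^\kappa\frac{\kappa'}{\mu(\kappa')}\,y(\kappa')\,y(\kappa-\kappa')\,d\kappa',&&0<\kappa\le1,\\
&y(\kappa)=1-\alpha\kappa\log\kappa+\frac\alpha2\kappa+O(\kappa^{3/2}),&&\kappa\to0.
\end{aligned}\right. \tag{6.1}$$

**Lemma 6.1 (The inner equation).** *Problem (6.1) has at most one continuous complex-valued solution $y_v$ on $[0,1]$. This solution is real and strictly positive on $[0,1]$.*

The lemma is proved in the Appendix. Existence of $y_v$ will follow from Step 3 below.

**Proof of Theorem 1.2.** We consider any sequence of parameters with $\Lambda\to\infty$ and $v\to v_*\in\mathcal V$. We fix a large $M$ in Proposition 5.2.

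Put $\theta=1-M\delta$ and $|f|_r=\|e^{\theta|\xi|}\hat f\|_{L^r}$. Young's inequality gives $|fg|_r\le|f|_r|g|_1$ and $|fg|_\infty\le|f|_2|g|_2$. By (5.4),

$$|\phi|_1\le CM^{-7/8},\qquad |s|+N_1(w)\to0 .$$

**Step 1: Pointwise bounds.** Let $a(x)=1/(1-ix)$. Then $\hat a=e^{-\xi}\mathbf 1_{\xi>0}$ and $e^{iU_*}=1-2a$, so that

$$\sin U=\sin\phi-2\operatorname{Im}(ae^{i\phi}).$$

Since $\sin\phi-\sin s=w-Ew$, equation (3.5) becomes, for $\xi\ne0$,

$$(1+A)\,i\hat U=\widehat{ae^{i\phi}}-\widehat{\bar ae^{-i\phi}}+\frac{e^{-|\xi|}}\xi+i\widehat{Ew}. \tag{6.2}$$

By (4.2) and (5.1), we can write $w=w^0+(1+A)^{-1}(Ew)$ with $|w^0|_\infty\le C$. For $M$ large, the operator $f\mapsto(1+A)^{-1}(Ef)$ has norm at most $\frac12$ for both $|\cdot|_1$ and $|\cdot|_\infty$. Its Neumann series shows that $|w|_\infty\le C$.

The right side of (6.2) is therefore at most $Ce^{-\theta|\xi|}$ for $|\xi|\ge1$. Consequently $e^{\theta|\xi|}|\hat w|\le C(|\xi|^{-1}+n)$ in that range. For every $\xi_0\ge1$, (3.8) gives

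$$|w|_2^2\le Ce^{\xi_0}N_1(w)+\frac C{\xi_0}+C\delta^{1/2}.$$

Hence $|w|_2\to0$.

**Step 2: Reduction to positive frequencies.** For $\kappa=\delta\xi>0$ define

$$Y_\delta(\kappa)=e^\xi\,(1+A(\xi))\,i\hat U(\xi),\qquad\nu_\delta(\kappa)=\delta^{-1}e^\xi\,i\hat w(\xi).$$

These functions satisfy

$$\nu_\delta=\frac{Y_\delta}{\delta+\Lambda\delta\,\mu}-\frac1\kappa,\qquad|Y_\delta|\le Ce^{M\kappa}+\frac\delta\kappa,\qquad\int_0^\infty e^{-M\kappa}|\nu_\delta|\,d\kappa\le C. \tag{6.3}$$

For a locally integrable function $\nu$ on $[0,\infty)$, put

$$\mathcal Y[\nu](\kappa)=1+\sum_{j\ge1}\frac1{j!}\int_0^\kappa\nu^{*j}.$$

We claim that, uniformly for $\kappa>0$,

$$Y_\delta=\mathcal Y[\nu_\delta]+\frac\delta\kappa+o(1)\,e^{M\kappa}. \tag{6.4}$$

To see this, multiply (6.2) by the one-sided weight $e^{\theta\xi}$, which commutes with convolution. We treat the terms separately, for $\xi>0$.

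- We have $E=1-\cos s+wE_1$ with $|E_1|_1\le C$. Thus $|Ew|_\infty\le C(s^2+|w|_2^2)\to0$.

- The transform of $\bar a$ is supported in $\xi\le0$, so we may replace $e^{-i\phi}$ by $e^{-i\phi}-e^{-is}$. The function $e^{\theta\xi}\hat{\bar a}$ is bounded in $L^2$, and $|e^{-i\phi}-e^{-is}|_2\le C|w|_2$. So this term tends to $0$ uniformly.

- Write $w=w_++w_-$ according to the sign of the frequency. We have $\int e^{\theta\xi}|\hat w_-|\,d\xi\le N_1(w)\to0$, and $e^{\theta\xi}\hat a$ is bounded. So we may replace $ae^{i\phi}$ by $ae^{iw_+}$, with a uniform error $o(1)$.

Expanding the exponential gives $e^\xi\,\widehat{ae^{iw_+}}(\xi)=\mathcal Y[\nu_\delta](\kappa)$. This proves (6.4).

**Step 3: Passage to the limit.** By (5.3), the contribution of $w_1$ to $\nu_\delta$ is

$$\nu_\delta^1=-\alpha\Big(\log(\kappa+\delta)+\frac\kappa{2(\kappa+\delta)}\Big).$$

It converges in $L^1(0,2)$ to $\nu^1=-\alpha(\log\kappa+\frac12)$. In limiting formulas, $\alpha$ and $\mu$ are taken at $v_*$. Choosing $t=\delta/\kappa$ in (5.4) gives

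$$\int_0^\kappa|\nu_\delta-\nu_\delta^1|\le C\kappa^{3/2}\qquad(\delta\le\kappa\le1/M). \tag{6.5}$$

Away from $0$, (6.3) gives $|\nu_\delta|\le C(1+1/|\mu|)$ on compact sets. By Lemma 3.3, the sequence $(\nu_\delta)$ is therefore uniformly integrable on $(0,2)$. It follows that $\mathcal Y[\nu_\delta]$ is bounded and equicontinuous on $[0,2]$.

Along a subsequence, $\mathcal Y[\nu_\delta]$ converges uniformly to some function $y$. By (6.3), (6.4) and Vitali's theorem, $\nu_\delta$ converges in $L^1(0,2)$ to

$$\nu=\frac y\mu-\frac1\kappa,\qquad\text{and}\qquad y=\mathcal Y[\nu].$$

Multiplication by $\kappa$ is a derivation for the convolution product. Applied to $y=\mathbf 1*\exp_*\nu$, this gives

$$\kappa y=(1+\kappa\nu)*y,$$

which is the equation in (6.1). Moreover, (6.5) gives $y(\kappa)=1+\int_0^\kappa\nu^1+O(\kappa^{3/2})$, which is the expansion in (6.1).

By Lemma 6.1, $y=y_{v_*}$ on $[0,1]$. Thus, along the whole sequence,

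$$Y_\delta(1+\delta z)\to y_{v_*}(1)>0\qquad\text{for every fixed }z>0. \tag{6.6}$$

**Step 4: The radiated energy.** Setting $\xi=1/\delta+z$ in (3.5), we get

$$\sigma=2e^{-2/\delta}\int_0^\infty\xi\,\frac{\operatorname{Im}A}{|1+A|^2}\,|Y_\delta(1+\delta z)|^2\,e^{-2z}\,dz .$$

For fixed $z>0$, Lemma 3.3(iii) gives $A\sim iq\sqrt{z/\delta}$. Hence

$$\delta^{1/2}\,\xi\,\frac{\operatorname{Im}A}{|1+A|^2}\to\frac1{q\sqrt z}.$$

For $\delta z\le c$, the left side is at most $C/\sqrt z$. For $\delta z\ge c$, it is at most $Cz^{1/2}$. Also $|Y_\delta(1+\delta z)|^2\le Ce^{2M\delta z}$. By (6.6) and dominated convergence,

$$\delta^{1/2}e^{2/\delta}\sigma\to\frac{2\,y_{v_*}(1)^2}{q(v_*)}\int_0^\infty\frac{e^{-2z}}{\sqrt z}\,dz=\Theta(v_*),$$

where

$$\Theta(v)=\frac{\sqrt{2\pi}\;y_v(1)^2}{q(v)}. \tag{6.7}$$

By (3.4), $\delta^{-1/2}e^{-2/\delta}\sim\Lambda^{1/2-2\alpha}e^{-2\Lambda}$, and $2\alpha=\gamma k_v$.

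The limit holds along every sequence with $\Lambda\to\infty$ and $v\to v_*$. A diagonal argument then shows that $\Theta$ is continuous and that (1.5) is uniform. $\square$

**Proof of Corollary 1.3.** Increase $\Lambda_0$ so that $\sigma\ge c\Lambda^{-2\pi}e^{-2\Lambda}$ whenever $\Lambda\ge\Lambda_0$.

The quantity $\gamma k_v$ decreases to $0$ as $v$ increases to $1$. For small $\varepsilon$, the speeds $v\ge\frac14$ with $\Lambda\ge\Lambda_0$ therefore form an interval, on which $\sigma$ is continuous.

At the upper end of this interval, $\Lambda=\Lambda_0$. So $\sigma\ge\sigma_0$ there, with $\sigma_0>0$ independent of $\varepsilon$. At $v=\frac14$ we have $k_v>4.8$ and $2\gamma k_v>9.2$, so $\sigma<e^{-9/\varepsilon}$. The intermediate value theorem gives the first assertion.

If $\sigma\to0$, then $\Lambda\to\infty$ and $2\gamma k_v\sim\varepsilon\log(1/\sigma)$. If this quantity tends to $0$, then $v\to1$ and $k_v\sim\sqrt{12}\,\gamma$. Hence $2\gamma k_v\sim8\sqrt3\,(1-v)$. $\square$

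## 7 Proof of Theorem 1.4

We divide $U$ and $\sigma$ by $2\pi$, so that the period becomes $1$. On $[-\frac12+\eta,\frac32-\eta]$ we then have $W'(u)=u-\Psi(u)$, where $\Psi$ is continuous on $\mathbb R$ and

$$|\Psi|\le2,\qquad\Psi=0\ \text{for }u\le\tfrac12-\eta,\qquad\Psi=1\ \text{for }u\ge\tfrac12+\eta .$$

Rescale space so that $k=\lambda\xi$ with $\lambda^4=12\varepsilon^2$. In this section, $A(\xi)=m(\lambda\xi)/\varepsilon$. It suffices to solve

$$(1+A(D))U=\sigma+\Psi(U) \tag{7.1}$$

with $U$ taking values in the interval above. All limits below are as $\eta\to0$, uniformly in the admissible $\varepsilon$, $v$ and $W$.

**Step 1: The sonic limit.** We have $h(\lambda\xi)/\varepsilon^2\to-\xi^4$, so $A(\xi)\to i\xi|\xi|$ pointwise. For $|\xi|\ge1$ we have $-h\ge ck^2\min(1,k^2)$. For $|\xi|\le1$ we have $|h|\le C\varepsilon^2\xi^2$. By (3.1),

$$|1+A|\ge c(1+\xi^2)\ \text{ on }\mathbb R,\qquad|A|\le C|\xi|\ \text{ on }[-1,1].$$

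Define

$$K(x)=\frac1{2\pi}\int\frac{e^{ix\xi}}{1+A}\,d\xi,\qquad T(x)=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{e^{ix\xi}}{i\xi(1+A)}\,d\xi .$$

Then $T'=K$ and $(1+A(D))T=\mathbf 1_{x>0}$.

Let $K_0$ and $T_0$ be the corresponding functions for the symbol $i\xi|\xi|$. By dominated convergence, $K\to K_0$ and $T\to T_0$ uniformly. By the Riemann-Lebesgue lemma, $T-T_0$ vanishes at infinity.

**Step 2: The limiting profile.** We have

$$\chi:=K_0(0)=\frac1\pi\int_0^\infty\frac{d\xi}{1+\xi^4}>0,\qquad T_0(x)=\frac12+\frac1\pi\int_0^\infty\frac{\sin\xi x-\xi^2\cos\xi x}{\xi(1+\xi^4)}\,d\xi .$$

Set

$$Q(x)=e^{-|x|/\sqrt2}\cos\frac x{\sqrt2},\qquad J(x)=\frac1\pi\int_0^\infty\frac{te^{-t|x|}}{1+t^4}\,dt .$$

Rotating the contour to the imaginary axis gives

$$\frac1\pi\int_0^\infty\frac{\sin\xi x}{\xi(1+\xi^4)}\,d\xi=\frac{\operatorname{sgn}x}2(1-Q),\qquad\frac1\pi\int_0^\infty\frac{\xi\cos\xi x}{1+\xi^4}\,d\xi=\frac Q2-J .$$

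Thus $T_0=J$ for $x\le0$ and $T_0=1-Q+J$ for $x\ge0$. In particular $T_0(-\infty)=0$, $T_0(0)=\frac14$ and $T_0(+\infty)=1$.

For $x<0$ we have $0<T_0<\frac14$. For $x>0$,

$$T_0(x)-\frac14=\frac{1-Q}2+\frac1\pi\int_0^\infty\frac{\xi(1-\cos\xi x)}{1+\xi^4}\,d\xi>0 .$$

If $x>0$ and $Q\ge0$, then $T_0\le1+J<\frac54$. If $Q<0$, then $x\ge\pi/\sqrt2$. In that case $-Q<0.07$ and $J\le1/(\pi x^2)<0.07$. Hence $\sup T_0<\frac54$.

**Step 3: Fixed point.** Let $r=4\eta/\chi$. Consider the closed convex set of functions $g\in L^2(-r,r)$ with $|g|\le3$, extended by zero. Put

$$U_g=\sigma_g+T+K*g,$$

with the constant $\sigma_g$ chosen so that $U_g(0)=\frac12$.

Since $\|K*g\|_\infty\le Cr$, we have $\sigma_g\to\frac14$ and $U_g\to\frac14+T_0$ uniformly. By Step 2, $U_g$ takes its values in $[-\frac12+\eta,\frac32-\eta]$ when $\eta$ is small.

We claim that

$$\operatorname{sgn}x\,\big(U_g(x)-\tfrac12\big)\ge\eta\qquad\text{for }|x|\ge r. \tag{7.2}$$

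Fix a small $r_1>0$. For small $\eta$, we have $K\ge\chi/2$ on $[-r_1,r_1]$, and $|K(x)-K(x')|\le\chi/24$ whenever $|x-x'|\le r_1$. For $r\le|x|\le r_1$, the left side of (7.2) is therefore at least

$$\frac{\chi r}2-6r\cdot\frac\chi{24}=\eta .$$

For $|x|\ge r_1$, the claim follows from Step 2 and uniform convergence.

The map $g\mapsto\Psi(U_g)-\mathbf 1_{x>0}$, restricted to $(-r,r)$, sends our convex set to itself. It is continuous and compact, because $K$ is continuous. Schauder's theorem gives a fixed point.

By (7.2), the identity $\Psi(U_g)=\mathbf 1_{x>0}+g$ then holds almost everywhere on $\mathbb R$. Thus $U_g$ solves (7.1) with $\sigma=\sigma_g$. Its limits are $\sigma_g$ and $\sigma_g+1$, which lie in the harmonic wells. Finally $U_g'\in H^1$, since $|1+A|\ge c(1+\xi^2)$.

In the original units, the stress tends to $\pi/2$ as $\eta\to0$. $\square$

## 8 Appendix

**Proof of Lemma 3.3.** Write

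$$S(k)=\frac{4\sin^2(k/2)}{k^2}=1-k^2\,\Sigma(k).$$

The function $\Sigma$ is smooth, even and comparable to $(1+k^2)^{-1}$, with $\Sigma(0)=\frac1{12}$. Since $S(k_v)=v^2$, we have $\gamma^2=k_v^2\Sigma(k_v)$. In particular, $\alpha$, $\gamma^2$ and $k_v^2$ are comparable. Set

$$H(\kappa)=\frac{h(k_v\kappa)}{4\alpha^2}=\kappa^2\Big(1-\frac{1-S(k_v\kappa)}{\gamma^2}\Big)=\kappa^2\Big(1-\kappa^2\,\frac{\Sigma(k_v\kappa)}{\Sigma(k_v)}\Big).$$

This function is smooth in $(k_v,\kappa)$. At $k_v=0$, which corresponds to $v=1$, it equals $\kappa^2(1-\kappa^2)$. With the branches used for $m$,

$$\mu=\alpha H+\sqrt{H+\alpha^2H^2},\qquad|\mu|\ge\max\big(|H|^{1/2},\alpha|H|\big),\qquad|\operatorname{Im}\mu|\le|H|^{1/2}.$$

Since $S'<0$ on $(0,2\pi)$, we have $H>0$ on $(0,1)$, $H(1)=0$ and $H'(1)=-q^2<0$. Also $H=\kappa^2+O(\kappa^4)$. This gives continuity, (i) and (iii). The bound $|H|\le C\kappa^4$ for $|\kappa|\ge\frac12$ gives the estimate on $\operatorname{Im}\mu$.

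We next show that there is a uniform $\kappa_0$ with

$$|H|\ge c\kappa^2\min(\kappa^2,\gamma^{-2})\qquad\text{for }|\kappa|\ge\kappa_0 .$$

For small $k_v$, this follows from $1-S(k)\ge c\min(1,k^2)$. For $k_v$ bounded below, it follows from $S(k)\le4/k^2$ and $\min\mathcal V>0$. Hence $|\mu|\ge c\kappa^2$ for $|\kappa|\ge\kappa_0$.

Let $Z_v$ be the set of nonzero roots of $H$. They are simple, because $\mathcal V$ contains no resonant speed. By compactness their number is bounded, and $|H|\ge c\min(1,\operatorname{dist}(\kappa,Z_v))$ for $\frac12\le|\kappa|\le\kappa_0$. This proves (ii). $\square$

**Proof of Lemma 6.1.** The function $b(\kappa)=\kappa/\mu(\kappa)$ is positive and integrable on $(0,1)$, and $b(0+)=1$. The difference $f$ of two solutions $y_1,y_2$ satisfies

$$\kappa f=(bf)*y_1+(by_2)*f,\qquad f=O(\kappa^{3/2}).$$

On a short interval $(0,\kappa_1]$ this gives $\kappa|f(\kappa)|\le\frac94\int_0^\kappa|f|$. So the supremum of $|f|/\kappa^{3/2}$ on that interval is at most $\frac9{10}$ of itself. Hence $f=0$ there.

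Suppose that $f=0$ on $[0,\kappa_2]$, with $\kappa_2\ge\kappa_1$. For $\kappa_2\le\kappa\le1$,

$$\kappa_1|f(\kappa)|\le C\Big(\int_{\kappa_2}^\kappa b+\int_0^{\kappa-\kappa_2}b\Big)\sup_{[\kappa_2,\kappa]}|f| .$$

Since $b$ is integrable, $f$ vanishes on a further interval of fixed length. Repeating this argument gives $f=0$ on $[0,1]$.

The conjugate of a solution is a solution, so the solution is real. It is positive near $0$. At a first zero in $(0,1]$, the right side of (6.1) would be strictly positive, which is impossible. $\square$

## References

[AC] W. Atkinson, N. Cabrera, Motion of a Frenkel-Kontorowa dislocation in a one-dimensional crystal, *Phys. Rev.* 138 (1965).

[AM] M. Al Haj, R. Monneau, Velocity diagram of traveling waves for discrete reaction-diffusion equations, arXiv:2209.04637.

[BSZ] B. Buffoni, H. Schwetlick, J. Zimmer, Travelling waves for a Frenkel-Kontorova chain, *J. Differential Equations* 263 (2017).

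[CF] V. Celli, N. Flytzanis, Motion of a screw dislocation in a crystal, *J. Appl. Phys.* 41 (1970).

[CS] X. Cabré, J. Solà-Morales, Layer solutions in a half-space for boundary reactions, *Comm. Pure Appl. Math.* 58 (2005).

[E] J. D. Eshelby, Uniformly moving dislocations, *Proc. Phys. Soc. A* 62 (1949).

[FCC] N. Flytzanis, S. Crowley, V. Celli, High velocity dislocation motion and interatomic force law, *J. Phys. Chem. Solids* 38 (1977).

[FIM] A. Z. Fino, H. Ibrahim, R. Monneau, The Peierls-Nabarro model as a limit of a Frenkel-Kontorova model, arXiv:1010.0865.

[G] V. G. Gelfreich, A proof of the exponentially small transversality of the separatrices for the standard map, *Comm. Math. Phys.* 201 (1999).

[GG] P. Gumbsch, H. Gao, Dislocations faster than the speed of sound, *Science* 283 (1999).

[HM] V. Hakim, K. Mallick, Exponentially small splitting of separatrices, matching in the complex plane and Borel summation, *Nonlinearity* 6 (1993).

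[HMSZ] M. Herrmann, K. Matthies, H. Schwetlick, J. Zimmer, Subsonic phase transition waves in bistable lattice models with small spinodal region, *SIAM J. Math. Anal.* 45 (2013).

[I] S. Ishioka, Uniform motion of a screw dislocation in a lattice, *J. Phys. Soc. Japan* 30 (1971).

[JD] B. Joós, M. S. Duesbery, The Peierls stress of dislocations: an analytic formula, *Phys. Rev. Lett.* 78 (1997).

[KT] O. Kresse, L. Truskinovsky, Mobility of lattice defects: discrete and continuum approaches, *J. Mech. Phys. Solids* 51 (2003).

[KZ] C.-F. Kreiner, J. Zimmer, Existence of subsonic heteroclinic waves for the Frenkel-Kontorova model with piecewise quadratic on-site potential, *Nonlinearity* 24 (2011).

[N] F. R. N. Nabarro, Dislocations in a simple cubic lattice, *Proc. Phys. Soc.* 59 (1947).

[OPB] O. F. Oxtoby, D. E. Pelinovsky, I. V. Barashenkov, Travelling kinks in discrete $\phi^4$ models, *Nonlinearity* 19 (2006).

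[R] P. Rosakis, Supersonic dislocation kinetics from an augmented Peierls model, *Phys. Rev. Lett.* 86 (2001).

[RV] P. Rosakis, A. Vainchtein, New solutions for slow moving kinks in a forced Frenkel-Kontorova chain, arXiv:1205.3006.

[S] Yu. B. Suris, On the complex separatrices of some standard-like maps, *Nonlinearity* 7 (1994).

[VCKX] A. Vainchtein, J. Cuevas-Maraver, P. G. Kevrekidis, H. Xu, Stability of traveling waves in a driven Frenkel-Kontorova model, arXiv:1912.05052.
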